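\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{helein*}{H\'elein's Conjecture, $\boldsymbol{n=3}$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\pd}{\partial}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\qi}{\boldsymbol i}
\newcommand{\qj}{\boldsymbol j}
\newcommand{\qk}{\boldsymbol k}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{A Short Proof of H\'elein's Conjecture when $n=3$,\\ with Sharp Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
\emph{Plotnikov and Toland showed that if a map from the unit disc to the
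two-sphere has finite energy $E$, and its Jacobian has $L^1$-norm at most
$4\pi-\delta$, then the Jacobian is controlled in $W^{-1,2}$ and the map has a
Coulomb frame with bounded conformal factor $e^f$. This includes H\'elein's
Conjecture for $n=3$.}

\emph{Here their theorem is derived from Wirtinger's inequality, applied to the
unit quaternion which represents the frame. The proof gives
$\|f\|_{L^\infty}\le E/\delta$ and
$\|\nabla f\|_{L^2}^2\le(4\pi-\delta)E/\delta$, and both constants are optimal
for every $\delta\in(0,4\pi)$.}

\emph{A brief independent proof of their second theorem, in which the size of
the Jacobian is unrestricted, is also given.}
\end{abstract}

\section{Introduction}

Compactness arguments for surfaces with square-integrable curvature depend on
pointwise bounds for the metric in isothermal coordinates. Such bounds are
commonly obtained from moving frames, and the link between the two is recalled
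first.

\subsection{Isothermal Immersions}

Let $D_1\subset\RR^2$ be the closed unit disc and $\pd_l=\pd/\pd X_l$. A
\emph{frame} for a map $\nn:D_1\to\Sp^2$ is an orthonormal pair of vector
fields $(\ee_1,\ee_2)$ with $\ee_1\times\ee_2=\nn$. Put
\[
\Phi=\nn\cdot(\pd_1\nn\times\pd_2\nn),\qquad
E(\nn)=\int_{D_1}|\nabla\nn|^2\,dX,
\]
so that $|\Phi|=|\pd_1\nn\times\pd_2\nn|\le\frac12|\nabla\nn|^2$. Every frame
satisfies
\[
\pd_l\ee_1=c_l\,\ee_2-(\ee_1\cdot\pd_l\nn)\,\nn,\qquad
\pd_l\ee_2=-c_l\,\ee_1-(\ee_2\cdot\pd_l\nn)\,\nn,
\]
where $c_l=-\ee_1\cdot\pd_l\ee_2$. Taking scalar products gives
\begin{gather}
\pd_1\ee_1\cdot\pd_2\ee_2-\pd_2\ee_1\cdot\pd_1\ee_2=\Phi,\label{gauss}\\
|\nabla\ee_1|^2+|\nabla\ee_2|^2=2(c_1^2+c_2^2)+|\nabla\nn|^2.\label{frameenergy}
\end{gather}
These identities hold almost everywhere for frames of class $W^{1,2}$. The
frame is a \emph{Coulomb frame with conformal factor $e^f$} if
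\begin{equation}\label{coulomb}
\pd_1f=-\ee_1\cdot\pd_2\ee_2,\qquad \pd_2f=\ee_1\cdot\pd_1\ee_2 .
\end{equation}
The terminology comes from isothermal immersions $\Psi:D_1\to\RR^3$, for which
$\pd_l\Psi=e^f\ee_l$. There \eqref{coulomb} holds, $-\Delta f=\Phi=Ke^{2f}$ and
$|\nabla\nn|^2=|\boldsymbol A|^2e^{2f}$, where $K$ is the Gauss curvature and
$\boldsymbol A$ the second fundamental form. In the results below $\nn$ need
not come from an immersion.

\subsection{H\'elein's Conjecture, $\boldsymbol{n=3}$}

For maps into the Grassmannian $\mathbb G_{n,2}$ of oriented planes in $\RR^n$,
H\'elein \cite[Lem.~5.1.4]{helein} constructed controlled Coulomb frames when
the energy is below $8\pi/3$, and proposed $8\pi$ as the correct threshold
\cite[Conj.~5.2.3]{helein}. With $\mathbb G_{3,2}=\Sp^2$, the statement is as
follows.

\begin{helein*}
If $E(\nn)\le8\pi-\delta$, $\delta>0$, then $\nn$ has a Coulomb frame with
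$f=0$ on $\pd D_1$, for which $\|\ee_l\|_{W^{1,2}}$, $\|\nabla f\|_{L^2}$ and
$\|f\|_{L^\infty}$ are bounded in terms of $\delta$.
\end{helein*}

For immersions, bounds up to this threshold were derived from the estimates of
M\"uller \& \v Sver\'ak \cite{MS}; see Kuwert \& Sch\"atzle \cite{KS},
Kuwert \& Li \cite{KL} and Sch\"atzle \cite{schatzle}. The hypothesis was later
weakened to one on the Jacobian alone.

\begin{theorem*}[Plotnikov \& Toland {\cite[Thm.~2.2]{PT}}]
Let $\delta>0$, $\nn\in W^{1,2}(D_1,\Sp^2)$ and
\begin{equation}\label{hyp}
\int_{D_1}|\pd_1\nn\times\pd_2\nn|\,dX\le4\pi-\delta .
\end{equation}
Then $\Phi=\pd_2\Omega_1-\pd_1\Omega_2$ as distributions, where
$\|\Omega_l\|_{L^2}\le(8\pi/\delta)\|\nabla\nn\|_{L^2}$.
\end{theorem*}

Their proof, like that in \cite{MS}, averages singular primitives of the area
form of $\Sp^2$ over a set of values omitted by $\nn$. They then obtain the
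frame by a continuation argument, and the bound on $\|f\|_{L^\infty}$ from
Wente's inequality \cite[\S3.4]{PT}.

A more direct method was already known, but it reaches only half the range
in \eqref{hyp}.

\begin{theorem*}[Li, Luo \& Tang \cite{LLT}; see {\cite[Thm.~A]{luo}}]
If $\nn\in W^{1,2}(D_1,\Sp^2)$ and $\|\Phi\|_{L^1}\le\gamma<2\pi$, then $\nn$
has a frame with $\|\nabla\ee_l\|_{L^2}\le C(\gamma)\|\nabla\nn\|_{L^2}$. The
analogous statement holds for maps into $\mathbb G_{n,2}$.
\end{theorem*}

The mechanism is that Wente's inequality with its best constant, applied to
\eqref{gauss} and combined with \eqref{frameenergy}, gives
\begin{equation}\label{old}
2\pi\|f\|_{L^\infty}\le\|\nabla f\|_{L^2}^2+\tfrac12E(\nn),
\end{equation}
and the term $\|\nabla f\|_{L^2}^2\le\|\Phi\|_{L^1}\|f\|_{L^\infty}$ can be
absorbed on the left if $\|\Phi\|_{L^1}<2\pi$.

The observation of this paper is that, when $n=3$, Wente's inequality should be
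applied to the lift of the frame from $SO(3)$ to its double cover $\Sp^3$. The
lift turns through half the angle of the frame, and \eqref{old} is replaced by
\begin{equation}\label{key}
4\pi\|f\|_{L^\infty}\le\|\nabla f\|_{L^2}^2+E(\nn).
\end{equation}
Absorption now works in the whole range \eqref{hyp}.

\begin{remark}
The proof uses no omitted values, singular primitives, averaging or
continuation. Apart from approximation by smooth maps, it consists of a choice
of gauge and Wente's inequality. Both are also needed in \cite{PT} to bound the
conformal factor, and both are proved here in a few lines.

The ingredients, taken separately, are known. The absorption is that of
\cite{LLT}. Hopf lifts with prescribed connection form, and their energy
identity, are used by Hardt \& Rivi\`ere \cite{HR} and Petrache \& Rivi\`ere
\cite[\S3]{PR}. Lemma~\ref{wente} is a case of Wente's inequality \cite{wente}
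with the best constant \cite{baraket,topping}, proved by the polar-coordinate
argument of Brezis \& Coron \cite{BC} and conformal invariance. What appears to
be new is their combination in \eqref{key}, and the sharp bounds that
result.\qed
\end{remark}

\subsection{Organization of the Paper}

The results are stated in Section~\ref{main}. Section~\ref{proof} proves
Theorem~\ref{thm1}, which contains both \cite[Thm.~2.2]{PT} and H\'elein's
Conjecture for $n=3$. The remaining sections are not needed for that purpose.
Section~\ref{beyond} treats the second theorem of \cite{PT}, and
Section~\ref{examples} shows that the constants in Theorem~\ref{thm1} are
optimal.

\section{Notation and Main Results}\label{main}

\subsection{Notation}

Smooth means smooth up to the boundary, $\|\cdot\|_p$ is the norm of
$L^p(D_1)$, and $\nabla^\perp=(-\pd_2,\pd_1)$. The space $W^{-1,2}(D_1)$ is the
dual of $W^{1,2}_0(D_1)$, the latter being normed by $\|\nabla\zeta\|_2$.

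Let $\HH=\RR^4$ be the quaternions, with Euclidean scalar product $p\cdot q$,
conjugation $q\mapsto\bar q$ and unit sphere $\Sp^3$. Identify $\RR^3$ with the
imaginary quaternions, spanned by $\qi,\qj,\qk$, so that
$vw=-v\cdot w+v\times w$ for $v,w\in\RR^3$. Multiplication by $q\in\Sp^3$, on
either side, is an isometry of $\HH$. The map $v\mapsto qv\bar q$ is a rotation
of $\RR^3$, and every rotation has this form.

\begin{lemma}[Schoen \& Uhlenbeck {\cite[\S4]{SU}}]\label{dense}
Every $\nn\in W^{1,2}(D_1,\Sp^2)$ is the limit in $W^{1,2}$ of smooth maps from
$D_1$ to $\Sp^2$.
\end{lemma}

\begin{proof}
Extend $\nn$ across $\pd D_1$ by inversion and let $\mathbf v_\varepsilon$ be
its mollification. By Poincar\'e's inequality,
\[
\big(1-|\mathbf v_\varepsilon(X)|\big)^2\le
c\int_{|Y-X|<\varepsilon}|\nabla\nn|^2\,dY\to0\quad\text{uniformly on }D_1.
\]
Hence $\mathbf v_\varepsilon/|\mathbf v_\varepsilon|$ is smooth for small
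$\varepsilon$, and it tends to $\nn$ in $W^{1,2}$ by the chain rule.
\end{proof}

Along such a sequence the Jacobians converge to $\Phi$ in $L^1(D_1)$.

\subsection{Main Results}

\begin{theorem}\label{thm1}
Let $\nn\in W^{1,2}(D_1,\Sp^2)$ satisfy \eqref{hyp} with $\delta>0$.

{\rm(a)} There are a frame $(\ee_1,\ee_2)$ for $\nn$, of class $W^{1,2}$, and
$f\in W^{1,2}_0(D_1)$ which satisfy \eqref{coulomb} and
\begin{equation}\label{poisson}
-\Delta f=\Phi=\pd_1\ee_1\cdot\pd_2\ee_2-\pd_2\ee_1\cdot\pd_1\ee_2 ,
\end{equation}
with
\begin{equation}\label{bounds}
\begin{gathered}
\|f\|_\infty\le\frac{E(\nn)}{\delta},\qquad
\|\nabla f\|_2^2\le\frac{4\pi-\delta}{\delta}\,E(\nn),\\
\|\nabla\ee_1\|_2^2+\|\nabla\ee_2\|_2^2\le\frac{8\pi-\delta}{\delta}\,E(\nn).
\end{gathered}
\end{equation}

{\rm(b)} There is $\Omega=(\Omega_1,\Omega_2)\in L^2(D_1,\RR^2)$ such that
\begin{equation}\label{div}
\int_{D_1}\Phi\,\zeta\,dX=
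\int_{D_1}(\Omega_2\,\pd_1\zeta-\Omega_1\,\pd_2\zeta)\,dX,
\qquad\zeta\in C_0^\infty(D_1),
\end{equation}
and
\begin{equation}\label{omega}
\|\Phi\|_{W^{-1,2}(D_1)}\le\|\Omega\|_2
\le\sqrt{\frac{4\pi-\delta}{\delta}}\,\|\nabla\nn\|_2 .
\end{equation}
\end{theorem}

\begin{remark}
Since $\delta(4\pi-\delta)\le4\pi^2$, the constant in \eqref{omega} is at most
$2\pi/\delta$, so (b) implies \cite[Thm.~2.2]{PT}. If $E(\nn)\le8\pi-\delta$,
then \eqref{hyp} holds with $\delta/2$ in place of $\delta$, and (a) gives
H\'elein's Conjecture.

In \cite[\S3.4]{PT} the bounds on the frame and on $f$ are written as
$c(\delta)$ under \eqref{hyp} as well. In that generality they must be allowed
to depend on $E(\nn)$, as they do in \eqref{bounds}; see
Section~\ref{examples}.\qed
\end{remark}

The next result is \cite[Thm.~2.4]{PT}, with an explicit constant.

\begin{theorem}\label{thm2}
Let $\nn\in W^{1,2}(D_1,\Sp^2)$, let $\mathcal A\subset\Sp^2$ be a Borel set of
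area $\mu>0$, and put $\mathcal F=\nn^{-1}(\mathcal A)$. Then there are
$\Omega_1,\Omega_2\in L^2(D_1)$ such that, as distributions,
\begin{equation}\label{holo}
\Phi-\frac{4\pi}{\mu}\chi_{\mathcal F}\,\Phi=\pd_2\Omega_1-\pd_1\Omega_2,
\qquad\|\Omega_l\|_2\le4\sqrt{\pi/\mu}\,\|\pd_l\nn\|_2 .
\end{equation}
In particular, the $W^{-1,2}$-norm of the left side is at most
$4\sqrt{\pi/\mu}\,\|\nabla\nn\|_2$.
\end{theorem}

\section{H\'elein's Conjecture when $\boldsymbol{n=3}$}\label{proof}

Until Step 2 of Section~\ref{end}, $\nn$ is smooth and $f$ is the smooth
solution of
\begin{equation}\label{dirichlet}
-\Delta f=\Phi\ \text{ in }D_1,\qquad f=0\ \text{ on }\pd D_1 .
\end{equation}
Neither of the two lemmas requires \eqref{hyp}.

\subsection{Construction of $\boldsymbol q$}

\begin{lemma}\label{lift}
There is a smooth $q:D_1\to\Sp^3$ such that $\ee_1=q\qi\bar q$,
$\ee_2=q\qj\bar q$ is a frame for $\nn$ satisfying \eqref{coulomb}, and
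\begin{equation}\label{q}
\nabla^\perp f=2\,(q\qk)\cdot\nabla q,\qquad
4|\nabla q|^2=|\nabla f|^2+|\nabla\nn|^2 .
\end{equation}
\end{lemma}

\begin{proof}
First, there is a smooth $q:D_1\to\Sp^3$ with $\nn=q\qk\bar q$. This is the
lifting property of the Hopf fibration, and it can be seen directly. Put
$\mm(t,X)=\nn(tX)$, fix $p_0\in\Sp^3$ with $p_0\qk\bar p_0=\nn(0)$, and solve
the linear equation $\dot p=\frac12\mm\dot\mm\,p$ in $t$, with $p(0,X)=p_0$.
Since $\mm^2=-1$ and $\mm\dot\mm=-\dot\mm\mm$ is imaginary, $|p|^2$ and
$\bar p\,\mm\,p$ have zero $t$-derivative. So $q=p(1,\cdot)$ will do.

For any such $q$, the pair $\ee_1=q\qi\bar q$, $\ee_2=q\qj\bar q$ is a frame
for $\nn$. As $|q|=1$, the quaternion $w_l=2\bar q\,\pd_lq$ is imaginary, say
$w_l=a_l\qi+b_l\qj+c_l\qk$, and $\pd_l(qv\bar q)=q(w_l\times v)\bar q$ for
constant $v\in\RR^3$. With $v=\qk$ and $v=\qj$ this reads
\[
\pd_l\nn=b_l\ee_1-a_l\ee_2,\qquad\pd_l\ee_2=a_l\nn-c_l\ee_1 .
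\]
Therefore
\begin{equation}\label{c}
c_l=-\ee_1\cdot\pd_l\ee_2=2\,(q\qk)\cdot\pd_lq,\qquad
4|\pd_lq|^2=|w_l|^2=c_l^2+|\pd_l\nn|^2 .
\end{equation}
By \eqref{gauss} and \eqref{dirichlet}, $\pd_1c_2-\pd_2c_1=-\Phi=\Delta f$.
Hence $\nabla^\perp f-(c_1,c_2)$ is curl-free, and equals $\nabla\vartheta$ for
a smooth function $\vartheta$.

Now replace $q$ by $q\,e^{\qk\vartheta/2}$. This leaves $q\qk\bar q$ unchanged
and turns $w_l$ into
$e^{-\qk\vartheta/2}w_l\,e^{\qk\vartheta/2}+\qk\,\pd_l\vartheta$, whose
$\qk$-component is $c_l+\pd_l\vartheta$. So for the new $q$,
$(c_1,c_2)=\nabla^\perp f$, and \eqref{c} gives \eqref{coulomb} and \eqref{q}.
\end{proof}

\subsection{Estimate of $\boldsymbol f$}

\begin{lemma}\label{wente}
Let $q:D_1\to\HH$ and $f:D_1\to\RR$ be smooth, with
$\nabla^\perp f=2(q\qk)\cdot\nabla q$ in $D_1$ and $f=0$ on $\pd D_1$. Then
$\pi\|f\|_\infty\le\|\nabla q\|_2^2$.
\end{lemma}

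\begin{proof}
In polar coordinates the hypothesis gives $r\,\pd_rf=2(q\qk)\cdot\pd_\theta q$.
Let $q_0(r)$ be the mean of $q$ on the circle $|X|=r$. Since $\pd_\theta q$ has
mean zero, the Cauchy--Schwarz inequality and Wirtinger's inequality
$\int_0^{2\pi}|q-q_0|^2d\theta\le\int_0^{2\pi}|\pd_\theta q|^2d\theta$ yield
\[
\Big|\int_0^{2\pi}\pd_rf\,d\theta\Big|
=\frac2r\Big|\int_0^{2\pi}\big((q-q_0)\qk\big)\cdot\pd_\theta q\,d\theta\Big|
\le\frac2r\int_0^{2\pi}|\pd_\theta q|^2\,d\theta .
\]
As $|\pd_\theta q|\le r|\nabla q|$, integration over $0<r<1$ gives
$2\pi|f(0)|\le2\|\nabla q\|_2^2$.

Any interior point of $D_1$ is $T(0)$ for a holomorphic automorphism $T$ of the
disc. The derivative of $T$ commutes with rotations, so
$(q\circ T,f\circ T)$ satisfies the same hypotheses, and
$\|\nabla(q\circ T)\|_2=\|\nabla q\|_2$. Hence
$\pi|f(T(0))|\le\|\nabla q\|_2^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{end}

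\textbf{Step 1. Smooth Maps.}\\
By \eqref{dirichlet} and \eqref{hyp},
\begin{equation}\label{parts}
\|\nabla f\|_2^2=\int_{D_1}f\,\Phi\,dX\le(4\pi-\delta)\|f\|_\infty .
\end{equation}
Therefore, by Lemmas \ref{lift} and \ref{wente},
\[
4\pi\|f\|_\infty\le4\|\nabla q\|_2^2=\|\nabla f\|_2^2+E(\nn)
\le(4\pi-\delta)\|f\|_\infty+E(\nn).
\]
Since $f$ is smooth, $\|f\|_\infty$ is finite, and so
$\delta\|f\|_\infty\le E(\nn)$. The second bound in \eqref{bounds} now follows
from \eqref{parts}, and the third from \eqref{frameenergy}. With \eqref{gauss},
this proves (a) for smooth $\nn$.

\medskip\noindent
\textbf{Step 2. Passage to the Limit.}\\
For general $\nn$, take smooth $\nn^j\to\nn$ as in Lemma~\ref{dense}. Then
$\delta_j:=4\pi-\|\Phi^j\|_1$ converges to a limit which is at least $\delta$.
For large $j$, Step 1 provides $\ee_1^j,\ee_2^j,f^j$ satisfying (a) for $\nn^j$
and $\delta_j$. Along a subsequence they converge to some $\ee_1,\ee_2,f$
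weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere.

Thus $(\ee_1,\ee_2)$ is a frame for $\nn$, $f\in W_0^{1,2}(D_1)$, and
\eqref{bounds} holds by lower semicontinuity. In $\ee_1^j\cdot\pd_l\ee_2^j$ one
factor converges strongly and the other weakly in $L^2$, so \eqref{coulomb} is
preserved. Finally $-\Delta f=\Phi$ because $\Phi^j\to\Phi$ in $L^1$, and the
second equality in \eqref{poisson} is \eqref{gauss}. This proves (a).

For (b), take $\Omega=\nabla^\perp f$. Then \eqref{div} is the weak form of
$-\Delta f=\Phi$, and \eqref{omega} follows from \eqref{div} and
\eqref{bounds}.\qed

\section{Beyond $\boldsymbol{8\pi}$}\label{beyond}

Theorem~\ref{thm2} is proved by the averaging idea of \cite{MS,PT}. Here the
average is taken on the sphere, against a smooth density, before composing with
$\nn$. No singularities then appear in $D_1$, so the analysis of the preimages
of points in \cite[\S4]{PT} is not needed.

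\begin{proof}[Proof of Theorem \ref{thm2}]
For smooth $\rho:\Sp^2\to[0,1]$ put
\[
M=\int_{\Sp^2}\rho\,dS,\qquad
u(x)=-2\int_{\Sp^2}\rho(y)\log|x-y|\,dS_y .
\]
The Green function of the sphere is given by
$\Delta_{\Sp^2}\log|x-y|=2\pi\delta_y-\frac12$, where $\delta_y$ is the Dirac
mass at $y$. Hence $\Delta_{\Sp^2}u=M-4\pi\rho$, and $u$ is smooth. The cap
$\{y\in\Sp^2:|x-y|<s\}$ has area at most $\pi s^2$, so
\[
|\nabla u(x)|\le2\int_{\Sp^2}\frac{\rho(y)\,dS_y}{|x-y|}
\le2\int_0^\infty\min\{M,\pi t^{-2}\}\,dt=4\sqrt{\pi M}.
\]
The one-form $(x\times\nabla u)\cdot dx$ on $\Sp^2$ has exterior derivative
$\Delta_{\Sp^2}u\,dS$. For smooth $\nn$ the pull-back of this identity is
\begin{equation}\label{pull}
\big(M-4\pi\rho(\nn)\big)\Phi=\pd_2\omega_1-\pd_1\omega_2,\qquad
\omega_l=-\big(\nn\times(\nabla u)(\nn)\big)\cdot\pd_l\nn .
\end{equation}
Since $\rho$ and $\nabla u$ are bounded and continuous, Lemma~\ref{dense}
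extends \eqref{pull}, in the sense of distributions, to every
$\nn\in W^{1,2}(D_1,\Sp^2)$. Moreover $|\omega_l|\le4\sqrt{\pi M}\,|\pd_l\nn|$.

Now fix such an $\nn$, and define a finite Borel measure on $\Sp^2$ by
\[
\nu(B)=\meas(B)+\int_{\nn^{-1}(B)}|\Phi|\,dX .
\]
By regularity of $\nu$ there are smooth $\rho_j:\Sp^2\to[0,1]$ with
$\rho_j\to\chi_{\mathcal A}$ in $L^1(\nu)$. Then $M_j\to\mu$ and
$\rho_j(\nn)\Phi\to\chi_{\mathcal F}\Phi$ in $L^1(D_1)$. Along a subsequence
$\omega_l^j/M_j$ converges weakly in $L^2$ to a function $\Omega_l$ with
$\|\Omega_l\|_2\le4\sqrt{\pi/\mu}\,\|\pd_l\nn\|_2$. Dividing \eqref{pull} by
$M_j$ and letting $j\to\infty$ gives \eqref{holo}.
\end{proof}

\section{Examples}\label{examples}

Enneper's surface and stereographic projection show that the threshold $4\pi$
in \eqref{hyp} cannot be raised \cite[\S5]{PT}. The following maps show that
the constants in Theorem~\ref{thm1} are optimal for each $\delta\in(0,4\pi)$.

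Let $\alpha=4\pi-\delta$ and define $\beta\in(0,\pi)$ by
$2\pi(1-\cos\beta)=\alpha$, so that $4\pi^2\sin^2\beta=\alpha\delta$. For
$0<\varepsilon<1$ consider the Lipschitz map
\[
\nn_\varepsilon=(\sin h\cos\theta,\ \sin h\sin\theta,\ \cos h),\qquad
h(r)=\beta\min\{r/\varepsilon,1\}.
\]
If $f_\varepsilon$ is the unique solution of \eqref{dirichlet} in
$W_0^{1,2}(D_1)$, then
\[
\Phi_\varepsilon=\frac{h'\sin h}{r}\ge0,\qquad
|\nabla\nn_\varepsilon|^2=(h')^2+\frac{\sin^2h}{r^2},\qquad
-rf_\varepsilon'=1-\cos h .
\]
In particular $\|\Phi_\varepsilon\|_1=4\pi-\delta$. By scaling, the region
$r<\varepsilon$ contributes amounts independent of $\varepsilon$ to the three
quantities below. Hence, with $L=(2\pi)^{-1}\log(1/\varepsilon)$,
\[
E(\nn_\varepsilon)=\alpha\delta L+O(1),\quad
\|f_\varepsilon\|_\infty=\alpha L+O(1),\quad
\|\nabla f_\varepsilon\|_2^2=\alpha^2L+O(1).
\]
All three are unbounded as $\varepsilon\to0$, so under \eqref{hyp} no bounds in
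terms of $\delta$ alone are possible. Moreover
\[
\frac{\|f_\varepsilon\|_\infty}{E(\nn_\varepsilon)}\to\frac1\delta,\qquad
\frac{\|\nabla f_\varepsilon\|_2^2}{E(\nn_\varepsilon)}\to
\frac{4\pi-\delta}{\delta}.
\]
By \eqref{frameenergy}, and because
$\|\Phi_\varepsilon\|_{W^{-1,2}(D_1)}=\|\nabla f_\varepsilon\|_2$, none of the
constants in \eqref{bounds} and \eqref{omega} can be lowered.

\end{document}
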